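\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQbar}{\overline{\mathbb{Q}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Jacobians and conductors of special Picard curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

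\begin{abstract}
  We give a short proof of the theorem of Bouw, Koutsianas, Sijsling and Wewers
  that the minimum of the conductors of the special Picard curves over $\QQ$ is
  $2^6 3^6$. The proof works with the Jacobian. It needs neither stable models
  nor a classification of twists, and all its calculations can be done by hand.
\end{abstract}

\maketitle

\section*{Introduction}

A smooth projective curve $Y/\QQ$ of genus $3$ is a \emph{Picard curve} if
$Y_{\QQbar}$ has a group of automorphisms of order $3$ with quotient $\PP^1$.
It is \emph{special} if there is more than one such group. The basic example is
\begin{equation}\label{eq:Y0}
  Y_0 :\; y^3 = x^4 - 1 . \tag{$\ast$}
\end{equation}
By the classical list of automorphism groups of plane quartics
\cite[Theorem 6.5.2]{Dolgachev}, the group of $Y_0$ has order $48$ and contains
four conjugate subgroups of order $3$, while a Picard curve that is not
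isomorphic to $Y_0$ over $\QQbar$ has a cyclic automorphism group. The special
Picard curves are therefore exactly the twists of $Y_0$.

B\"orner, Bouw and Wewers \cite[Example 5.6 and Problem 5.7]{BBW} recorded that
$Y_0$ has conductor $2^6 3^6 = 46656$, and asked whether another Picard curve
does as well or better. Bouw, Koutsianas, Sijsling and Wewers
\cite[Section 5.1]{BKSW} proved that no special Picard curve has a smaller
conductor. They first bound the conductor exponents by analyzing the Galois
action on the stable reduction, including the wild case $p = 2$. This only gives
the bound $2^6 3^4$, and the exponent $4$ at $3$ does occur. To close the gap
they classify the special Picard curves with good reduction outside $2$ and $3$,
using nonabelian Galois cohomology and a database of number fields, and then
compute higher ramification groups for the remaining candidates.

\bigskip
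In this paper we prove their result (Theorem \ref{thm:main}), including the
value of the conductor of $Y_0$, without any of these steps. In Section
\ref{sec:curves} we attach to a special Picard curve $Y$ an elliptic factor
$E : y^2 = x^3 + k$ of its Jacobian. Everything then depends on whether $k$ is a
cube.

If $k$ is not a cube, then the field $\QQ(\sqrt[3]{k})$ is totally ramified at
some odd prime. Up to isogeny, the $2$-torsion of the Jacobian is built from three
copies of $E[2]$, and this forces the conductor far above $2^6 3^6$ (Proposition
\ref{prop:noncube}). If $k$ is a cube, then the complement of $E$ is isogenous
to a product of two elliptic curves or to the Weil restriction of an elliptic
curve over a quadratic field $F$. A single norm relation shows that this
elliptic curve is bad above $3$ and that $F$ has discriminant at least $12$
(Proposition \ref{prop:cube}). The minimum then appears as
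\[
  2^6 3^6 = 36 \cdot 12^2 \cdot 9 ,
\]
the three factors coming from $E$, from $F = \QQ(\sqrt 3)$, and from the
elliptic curve over $F$.

The geometric tools are known. The normal form of Lemma \ref{lem:normal} is in
\cite[Section 4.2]{BKSW}, where it is obtained by Galois descent. The Prym
surfaces of bielliptic Picard curves and their torsion are studied by Laga and
Shnidman \cite{LS}. The splitting of the Jacobian of a \emph{Ciani quartic}, that
is, a quartic with a Klein four-group of automorphisms, is classical. Howe,
Lepr\'evost and Poonen \cite{HLP} used it to construct a Jacobian of small
conductor; for conductors of Ciani quartics via stable reduction, see
\cite{BCLS}. Reading off ramification at odd primes from the $2$-torsion is a
standard device, and \cite{Spencer} applies related ideas to covers of the
projective line.

\subsection*{Notations and conventions}

An affine equation stands for the corresponding smooth projective curve. We
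write $V_\ell(A)$ for the rational Tate module of an abelian variety $A$. The
conductor of $A/\QQ$ is $N_A = \prod_p p^{f_p(A)}$, and over a larger number
field the conductor ideal is $\cc(A)$. The conductor $N_Y$ of a curve is that of
its Jacobian.

\numberwithin{equation}{subsection}
\section{Special Picard curves and their Jacobians}\label{sec:curves}

Throughout, $Y$ denotes a special Picard curve over $\QQ$. In this section we
find an equation for $Y$ and use it to decompose $\Jac(Y)$.

\subsection{A normal form}\label{sec:normal}

A binary quartic form $g = a y^4 + b y^3 z + c y^2 z^2 + d y z^3 + e z^4$ has the
invariants
\[
  I = 12ae - 3bd + c^2, \qquad
  J = 72ace + 9bcd - 27ad^2 - 27b^2e - 2c^3 .
\]
If $g$ is separable, then by a formula of Weil \cite{An} the Jacobian of the
genus-$1$ curve $w^2 = g(y,z)$ is
\begin{equation}\label{eq:Weil}
  y^2 = x^3 - 27 I x - 27 J .
\end{equation}

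\begin{lemma}\label{lem:normal}
  The curve $Y$ has a plane model $x^4 = g(y,z)$, where $g \in \QQ[y,z]$ is a
  separable quartic form with $I(g) = 0$.
\end{lemma}

\begin{proof}
  The canonical embedding realizes $Y$ as a plane quartic over $\QQ$. In
  suitable coordinates over $\QQbar$ it is defined by $x^4 - y^3 z - z^4$, whose
  Hessian determinant is $-108\, x^2 y (y^3 - 8z^3)$. So the Hessian curve
  consists of the double line $x = 0$ and four simple lines through $(1:0:0)$.
  Since it is defined over $\QQ$, so are this line and this point. Choose
  coordinates over $\QQ$ in which they are again $x = 0$ and $(1:0:0)$. These
  differ from the previous coordinates by a scaling of $x$ and a linear
  substitution in $y, z$. Hence $Y$ is given by $x^4 = g(y,z)$, with $g$
  equivalent over $\QQbar$ to $y^3 z + z^4$. The latter form is separable and
  has $I = 0$.
\end{proof}

We fix such a model and let $\tau$ be the automorphism $x \mapsto ix$. The
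quotient by $\tau^2$ is the double cover
\[
  \pi : Y \to C, \qquad C :\; w^2 = g(y,z), \quad w = x^2 .
\]
By \eqref{eq:Weil}, the Jacobian of $C$ is
\begin{equation}\label{eq:E}
  E :\; y^2 = x^3 + k, \qquad k = -27 J(g) \in \QQ^\times .
\end{equation}

\subsection{The Prym surface}\label{sec:prym}

The cover $\pi$ is ramified. Therefore $\pi^* : E \to \Jac(Y)$ is injective, the
kernel $P$ of $\pi_* : \Jac(Y) \to E$ is an abelian surface, and $\Jac(Y)$ is
isogenous over $\QQ$ to $E \times P$; see \cite{Mumford} or
\cite[Section 2.5]{LS}. Since $\pi^* \pi_* = 1 + \tau^2$, we have $\tau^2 = -1$
on $P$. The endomorphism $\tau$ of $P$ is defined over $\QQ(i)$, and its
conjugate is $\tau^{-1} = -\tau$.

\begin{lemma}\label{lem:torsion}
  There is an exact sequence of $\Gal(\QQbar/\QQ)$-modules
  \[
    0 \to E[2] \to P[2] \to E[2] \to 0 .
  \]
\end{lemma}

\begin{proof}
  Consider the endomorphism $\lambda = 1 - \tau$ of $P$. As $\lambda^2 = -2\tau$
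  has degree $16$, the kernel of $\lambda$ has order $4$. The group $\pi^* E[2]$
  lies in $P$, because $\pi_* \pi^* = 2$. It is fixed pointwise by $\tau$,
  because $\tau$ induces $w \mapsto -w$ on $C$ and hence $-1$ on $E$. So
  $\ker \lambda = \pi^* E[2]$. Now $\lambda$ maps $P[2]$ into $\ker \lambda$,
  and this map is onto by counting. It commutes with the Galois action, since
  $\tau = -\tau$ on $P[2]$.
\end{proof}

\subsection{Splitting the Jacobian}\label{sec:split}

When $k$ is a cube, the surface $P$ can be described by elliptic curves.

\begin{lemma}\label{lem:ciani}
  Suppose that $k$ is a cube in $\QQ$. Then there are a field $F$ with
  $[F:\QQ] \le 2$ and independent linear forms $u, v \in F[y,z]$, conjugate to
  each other if $F \ne \QQ$, such that
  \begin{equation}\label{eq:ciani}
    Y :\; x^4 = \alpha_1 u^4 + \beta u^2 v^2 + \alpha_2 v^4, \qquad
    \beta^2 = -12 \alpha_1 \alpha_2 .
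  \end{equation}
  Here $\beta \in \QQ^\times$, and $\alpha_1, \alpha_2 \in F^\times$ are
  conjugate if $F \neq \QQ$.
\end{lemma}

\begin{proof}
  The nonzero points of $E[2]$ are the classes of differences of two
  ramification points of $C \to \PP^1$. In this way they correspond to the three
  partitions of the roots of $g$ into two pairs. By \eqref{eq:E} one of these
  points is rational, so one partition is Galois stable. As double
  transpositions preserve the cross ratio, there is a unique involution $\iota$
  of $\PP^1$ that swaps the roots in both of its pairs. By uniqueness, $\iota$
  is defined over $\QQ$.

  Let $F$ be the field of definition of the two fixed points of $\iota$, and
  choose $u$ and $v$ as in the statement vanishing at these points. Then $\iota$
  is $(u:v) \mapsto (-u:v)$. It permutes the roots of $g$ and fixes none of
  them, so $g$ is a form in $u^2$ and $v^2$ with $\alpha_1 \alpha_2 \neq 0$. The
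  relation in \eqref{eq:ciani} is the condition $I = 0$, and the last assertion
  holds because $g$ has rational coefficients.
\end{proof}

Given an equation as in Lemma \ref{lem:ciani}, we define two elliptic curves
over $F$ by
\begin{equation}\label{eq:Ej}
  E_j :\; y^2 = x^3 + D_j x, \qquad D_j = -108\, \alpha_j \beta^2
  \qquad (j = 1, 2).
\end{equation}
The relation $\beta^2 = -12 \alpha_1 \alpha_2$ becomes
\begin{equation}\label{eq:norm}
  D_1 D_2 = -3 \, (18 \beta^3)^2 .
\end{equation}

\begin{proposition}\label{prop:split}
  Let $Y$ be given by \eqref{eq:ciani}. Then $\Jac(Y)$ is isogenous over $\QQ$
  to $E \times E_1 \times E_2$ if $F = \QQ$, and to the product of $E$ with the
  Weil restriction of $E_1$ if $F \ne \QQ$.
\end{proposition}

\begin{proof}
  Changing the sign of $x$, $u$ or $v$ gives the three involutions $s_x, s_u,
  s_v$ of a Klein four-group of automorphisms of $Y_F$. The quotient by this
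  group is a conic, so its trivial character does not occur in $V = V_\ell(\Jac
  Y)$. Hence
  \[
    V = V^{s_x} \oplus V^{s_u} \oplus V^{s_v} .
  \]
  It follows that the product of the three quotient maps is an isogeny from
  $\Jac(Y)_F$ to the product of the Jacobians of the quotients. The quotient by
  $s_x$ is $C$. To find the quotient by $s_u$, set $v = 1$ and $t = \alpha_1 u^2
  + \beta/2$. We obtain
  \[
    t^2 = \alpha_1 x^4 - \alpha_1 \alpha_2 + \beta^2/4
        = \alpha_1 x^4 + \beta^2/3 ,
  \]
  whose Jacobian is $E_1$ by \eqref{eq:Weil}. By symmetry, $s_v$ yields $E_2$.
  If $F \ne \QQ$, then conjugation interchanges $s_u$ and $s_v$, so the map to
  $E_1 \times E_2$ descends to a map to the Weil restriction of $E_1$.
\end{proof}

\section{The conductor}\label{sec:conductor}

In this section we turn the two descriptions of $P$ into lower bounds for $N_Y =
N_E N_P$, and show that $Y_0$ attains the smaller of them.

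\subsection{Calculating the conductor via Tate modules}\label{sec:facts}

We use the following standard facts.

\begin{enumerate}[(a)]
  \item Let $\Gamma_p^r$ denote the ramification groups of
    $\Gal(\QQbar_p/\QQ_p)$ in the upper numbering, so that $\Gamma_p^r$ is the
    inertia group for $-1 < r \le 0$. For an abelian variety $A/\QQ$ and any
    prime $\ell \ne p$ we have \cite[\S 4]{SGA}, \cite{Ulmer}
    \begin{equation}\label{eq:fp}
      f_p(A) = \int_{-1}^{\infty} \codim V_\ell(A)^{\Gamma_p^r} \, {\rm d}r .
    \end{equation}
    In a finite Galois extension of $\QQ_p$ with inertia group $G_0$ and wild
    inertia group $G_1$, the image of $\Gamma_p^r$ contains $G_1$ for $r \le
    1/[G_0 : G_1]$; see \cite[Chapter IV, \S 3]{Serre}.
  \item The conductor is an isogeny invariant and is multiplicative in products.
    The Weil restriction of an elliptic curve $E'$ over a quadratic field $F$ of
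    discriminant $d_F$ has conductor $d_F^2 \Nm \cc(E')$; see
    \cite[Proposition 1]{Milne}.
  \item Let $E'$ be an elliptic curve with integral $j$-invariant over a number
    field. If the discriminant of some Weierstrass equation has $\p$-adic
    valuation not divisible by $12$, then $E'$ has additive reduction at $\p$.
    Its conductor exponent at $\p$ is then at least $2$, with equality if $E'$
    acquires good reduction over a tame extension; see
    \cite[Chapter IV, \S 10]{Silverman}.
\end{enumerate}

The next lemma applies to $P$. It also applies to every elliptic curve $y^2 =
x^3 + Dx$ over $\QQ$, with $\tau(x,y) = (-x, iy)$.

\begin{lemma}\label{lem:two}
  Let $A \ne 0$ be an abelian variety over $\QQ$. Suppose that $A$ has an
  endomorphism $\tau$ over $\QQ(i)$ with $\tau^2 = -1$ whose conjugate is
  $-\tau$. Then $2^4$ divides $N_A$.
\end{lemma}

\begin{proof}
  As $\QQ_2(i)/\QQ_2$ is wildly ramified of degree $2$, some $\gamma \in
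  \Gamma_2^1$ sends $i$ to $-i$. It anticommutes with $\tau$ on $V = V_3(A)$, so
  its eigenspaces for $1$ and $-1$ have the same dimension. If $\dim A \ge 2$,
  this gives $\codim V^\gamma \ge 2$. If $\dim A = 1$, then $V^\gamma = 0$,
  since otherwise $\det \gamma = -1$, whereas $\det V$ is the $3$-adic
  cyclotomic character and is unramified at $2$. In both cases the integrand in
  \eqref{eq:fp} is at least $2$ for $-1 < r \le 1$.
\end{proof}

\subsection{Lower bounds}\label{sec:bounds}

We treat the two possibilities for the constant $k$ in \eqref{eq:E} in turn.

\begin{proposition}\label{prop:noncube}
  If $k$ is not a cube in $\QQ$, then $N_Y \ge 2^4 5^6$.
\end{proposition}

\begin{proof}
  Let $p$ be odd, and suppose that $\Gamma_p^r$ permutes the roots of $x^3 + k$
  transitively. Then it fixes no nonzero point of $E[2]$, and by Lemma
  \ref{lem:torsion} none of $P[2]$. A nonzero fixed vector in $V_2(E)$ or
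  $V_2(P)$ could be scaled to a primitive vector of the integral Tate module,
  and would reduce to such a point. So $\Gamma_p^r$ fixes no nonzero vector of
  $V_2(\Jac Y)$, and \eqref{eq:fp} gives
  \[
    f_p(\Jac Y) \ge 6 (1 + r) .
  \]

  If the valuation of $k$ at some prime $p \ge 5$ is not divisible by $3$, then
  $\QQ(\sqrt[3]{k})$ is totally ramified at $p$. We can take $r = 0$, so $p^6$
  divides $N_Y$.

  Otherwise $\QQ(\sqrt[3]{k}) = \QQ(\sqrt[3]{m})$ with $m \in \{2, 3, 6, 12\}$.
  This field is totally ramified at $3$, since $x^3 - m$ is an Eisenstein
  polynomial, after replacing $x$ by $x - 1$ if $m = 2$. In the Galois group of
  $x^3 + k$ over $\QQ_3$ we thus have $G_1 = A_3$ and $[G_0 : G_1] \le 2$. We
  can take $r = 1/2$, so $3^9$ divides $N_Y$.

  Finally, $3^9 > 5^6$, and $2^4$ divides $N_P$ by Lemma \ref{lem:two}.
\end{proof}

\begin{proposition}\label{prop:cube}
  If $k$ is a cube in $\QQ$, then $N_Y \ge 2^6 3^6$.
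\end{proposition}

\begin{proof}
  Write $k = m^3$. The equation \eqref{eq:E} has discriminant $-2^4 3^3 m^6$,
  whose valuations at $2$ and $3$ are not divisible by $6$. Hence $36$ divides
  $N_E$. It remains to show that $N_Y / N_E \ge 2^4 3^4$. We use Proposition
  \ref{prop:split}, and note that the equation \eqref{eq:Ej} has discriminant
  $-64 D_j^3$.

  First suppose that $F = \QQ$. By \eqref{eq:norm}, one of $D_1$ and $D_2$ has
  odd valuation at $3$, so $9$ divides $N_{E_1} N_{E_2}$. Together with Lemma
  \ref{lem:two} this gives
  \[
    N_Y / N_E = N_{E_1} N_{E_2} \ge 2^8 3^2 > 2^4 3^4 .
  \]

  Now suppose that $F$ is quadratic. Then \eqref{eq:norm} says that the norm of
  $D_1$ is negative and has odd valuation at $3$. So $F$ is real, and there is a
  prime $\p \mid 3$ of residue degree $1$ at which $D_1$ has odd valuation. In
  particular $\p^2$ divides $\cc(E_1)$. Moreover, $3$ is not inert in $F$. This
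  excludes $\QQ(\sqrt 5)$ and $\QQ(\sqrt 2)$, the only real quadratic fields of
  discriminant less than $12$. Therefore
  \[
    N_Y / N_E = d_F^2 \Nm \cc(E_1) \ge 12^2 \cdot 9 = 2^4 3^4 . \qedhere
  \]
\end{proof}

\subsection{The smallest conductor}\label{sec:smallest}

For the curve \eqref{eq:Y0}, all estimates in the last case are equalities.

\begin{example}\label{exa:Y0}
  The curve $Y_0$ is given by $x^4 = g(y,z)$ with $g = y^3 z + z^4$. Here $k =
  3^6$, so $E$ is the curve $y^2 = x^3 + 1$ of conductor $36$
  \cite[curve 36A1]{Cremona}. Let $F = \QQ(\sqrt 3)$, $u = y + (1 + \sqrt 3) z$
  and $v = y + (1 - \sqrt 3) z$. Then
  \[
    48\, g = (2\sqrt 3 - 3)\, u^4 + 6\, u^2 v^2 - (2 \sqrt 3 + 3)\, v^4 .
  \]
  This yields $D_1 = (3 - 2\sqrt 3)(\sqrt 3/4)^4$, so $E_1$ is isomorphic over
  $F$ to $y^2 = x^3 + (3 - 2\sqrt 3) x$. With $t = \sqrt 3 - 1$, the
  substitution $(x, y) \mapsto (t^2 x + 1,\; t^3 y + \sqrt 3\, t^2 x + t)$ turns
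  this equation into
  \[
    y^2 + (3 + \sqrt 3)\, xy + (2 + \sqrt 3)\, y = x^3 ,
  \]
  which has discriminant $(\sqrt 3)^3 (2 + \sqrt 3)^3$. As $2 + \sqrt 3$ is a
  unit, $E_1$ has additive reduction at $\p = (\sqrt 3)$ and good reduction
  elsewhere. Over $F(D_1^{1/4})$, which is tame at $\p$, it becomes the curve
  $y^2 = x^3 + x$, which has good reduction above $3$. Hence $\cc(E_1) = \p^2$,
  and Proposition \ref{prop:split} gives
  \[
    N_{Y_0} = 36 \cdot 12^2 \cdot 9 = 2^6 3^6 .
  \]
\end{example}

\begin{theorem}[Bouw--Koutsianas--Sijsling--Wewers]\label{thm:main}
  Every special Picard curve $Y$ over $\QQ$ satisfies $N_Y \ge 2^6 3^6$.
  Equality holds for $Y_0$.
\end{theorem}

\begin{proof}
  Since $2^4 5^6 = 250000 > 46656 = 2^6 3^6$, the inequality follows from
  Propositions \ref{prop:noncube} and \ref{prop:cube}. The second assertion is
  Example \ref{exa:Y0}.
\end{proof}

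\end{document}
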